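\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\as}{\alpha_s}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Small $x$ unitarity: the approach to the black disc\\ in onium--onium scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds on the onium--onium $S$-matrix in Mueller's dipole model, keeping the full leading-order kernel and the full impact parameter dependence. In the centre-of-mass frame they give $\ln S=-\frac c4\tau^2+(\frac{3}{2\gamma_c}-\frac12)\tau\ln\tau+O(\tau)$, where $\tau=\bar\alpha_sY$, $c\simeq4.88$ and $\gamma_c\simeq0.63$. This establishes the exponent conjectured by Iancu and Mueller within the model, and determines the next term.
\end{abstract}

\section{Introduction}

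This paper determines how fast the elastic $S$-matrix of two small colour dipoles (onia) vanishes at large rapidity $Y$, when all multiple collisions between their dipole cascades are included.

At high energy, BFKL evolution drives the amplitude at fixed impact parameter to the black disc limit $S=0$. In the Balitsky--Kovchegov (BK) equation \cite{BK} the limit is approached according to the Levin--Tuchin law \cite{LT}, $S\sim e^{-c\tau^2/2}$. Here $\tau=\bar\alpha_sY$, $\bar\alpha_s=\as N_c/\pi$, and
\begin{equation}
c=\frac{\chi(\gamma_c)}{\gamma_c}=\chi'(\gamma_c)\simeq4.883,\qquad
\gamma_c\simeq0.6275,\qquad
\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
\end{equation}
The BK equation treats projectile and target differently. The third Lund small-$x$ report \cite{Lund} describes the symmetric dipole model of Refs.~\cite{Mueller,Salam} and quotes a halving of the exponent as the effect of pomeron loops. It also lists the treatment of the impact parameter among the open problems.

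The factor of two was found by Mueller and Salam \cite{MS}. Iancu and Mueller \cite{IM} obtained $S\sim e^{-c\tau^2/4}$ from rare configurations in which the evolution of both onia is suppressed, and stated that they could not prove these to be dominant. Their estimate has been extended to running coupling and to NLO \cite{Xiang}. More recently the same exponent has been obtained by resumming the asymptotic series of large pomeron loops, with dipole densities of geometric scaling form \cite{Levin,CG}. The equations of motion of the Braun Hamiltonian instead give an exponent eight times larger \cite{Levin26}. To our knowledge, a bound covering \emph{all} configurations has been missing even in the dipole model.

Here we derive such a bound and show that it is attained. For fixed sizes, impact parameter and coupling, the result in the centre-of-mass frame is
\begin{equation}
\ln S=-\frac c4\,\tau^2+\Big(\frac{3}{2\gamma_c}-\frac12\Big)\tau\ln\tau+O(\tau).
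\label{intro}
\end{equation}
The lower bound refines the configurations of Ref.~\cite{IM}. We also use the known relation between saturation and the extremes of branching random walks \cite{front,MM}, in the form of a theorem of A\"id\'ekon \cite{Aidekon}.

Section~\ref{s:model} defines the model and states the result for general sizes and impact parameters. Section~\ref{s:growth} treats the typical growth of one cascade, and section~\ref{s:supp} the probability that this growth is suppressed. In section~\ref{s:scat} we collide two cascades, complete the proof and compare with earlier estimates. Section~\ref{s:out} gives an outlook.

\section{The dipole formalism}
\label{s:model}

\subsection{Basic facts about the cascade}

Transverse positions are complex numbers, and we call $\bar\alpha_s$ times rapidity ``time''. A dipole $d=(x,y)$ splits into $(x,w)$ and $(w,y)$ at the rate
\begin{equation}
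d\Gamma=\frac{d^2w}{2\pi}\,\frac{|x-y|^2}{|x-w|^2|w-y|^2}.
\label{kernel}
\end{equation}
Two oppositely moving dipoles $d=(x,y)$ and $d'=(x',y')$ interact with the amplitude
\begin{equation}
f=\frac{\as^2}{2}\ln^2|\lambda|,\qquad
\lambda=\frac{(x-x')(y-y')}{(x-y')(y-x')}.
\end{equation}
The onia $d_1$ and $d_2$ evolve independently for times $t_1$ and $t_2$, with $t_1+t_2=\tau$, and \cite{Mueller,Salam,Lund}
\begin{equation}
S(t_1,t_2)=\av{e^{-\sum_{ij}f_{ij}}}.
\label{S}
\end{equation}

No cutoff is needed. At each splitting we say that the larger daughter continues the \emph{line} and that the smaller one is \emph{emitted}. If the parent has the vector $r$, the emitted dipole has the vector $ur$ with $\operatorname{Re}u<\frac12$, and the line continues with $(1-u)r$. The emissions of a line form a Poisson process with rate
\begin{equation}
d\nu=\frac{d^2u}{\pi|u|^2|1-u|^2},
\end{equation}
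shared equally between its two ends. Since $\int|u|\,d\nu<\infty$, the ends move by absolutely convergent sums. Each emitted dipole starts an independent line. This is the usual construction of a branching L\'evy process \cite{BM}.

Below, $C$ and $\delta$ are positive constants which may change from line to line. They are absolute unless stated otherwise. We write $a_+=\max(a,0)$, and use four properties of the cascade.
\begin{itemize}
\item[(i)] Its law is M\"obius covariant. The rate (\ref{kernel}) is invariant, and a M\"obius map changes which daughter is larger in only finitely many splittings of each line. This is just a relabelling (cf.\ \cite{Shi}).
\item[(ii)] For an initial size 1, the sizes $r_i$ at time $t$ obey the BFKL relation $\langle\sum_ir_i^{2\gamma}\rangle=e^{\chi(\gamma)t}$ for $0<\gamma<1$.
\item[(iii)] The dipoles form a chain. If $x$ is an initial end, $w$ is any final end and $H$ is a Lipschitz function, then $|H(w)-H(x)|\le\sum_i|H(x_i)-H(y_i)|$. To see this, telescope through $k$ generations of lines. The remainder is at most a constant times the total size at birth of generation $k$, whose mean is at most $e^{Ct}(Ct)^k/k!\to0$.
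\item[(iv)] For any small fixed $\eta>0$, a line has a positive probability to be \emph{quiet}, meaning $\sum|u|\le\eta$ during a unit of time. Emissions into disjoint regions are independent. We may therefore demand exactly one emission into a region of rate $\nu_0\le C$, with both resulting lines otherwise quiet. This has probability at least $\delta\nu_0$.
\end{itemize}

\subsection{Conformal geometry}

We measure sizes by chordal distances, as was done for the BK and jet evolution equations in Ref.~\cite{chordal}. A dipole $d$ defines the geodesic joining its ends in the hyperbolic upper half-space, on which M\"obius maps act as isometries. For a point $p=(w,h)$ of this space, put
\begin{equation}
q_p(d)=q_p(x,y)=\frac{h\,|x-y|}{\sqrt{(h^2+|x-w|^2)(h^2+|y-w|^2)}}=\frac1{\cosh\dist(p,d)}.
\end{equation}
This is the chordal metric on a sphere of diameter 1, and $q_{p'}\ge e^{-\dist(p,p')}q_p$. For $p=(0,1)$ we write simply $q$. It is invariant under $w\to1/w$ and satisfies $q\le|x-y|$. For every $p$,
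\begin{equation}
|\lambda-1|=\frac{q_p(d)\,q_p(d')}{q_p(x,y')\,q_p(y,x')},\qquad
|\lambda^{-1}-1|=\frac{q_p(d)\,q_p(d')}{q_p(x,x')\,q_p(y,y')}.
\label{cross}
\end{equation}

Let $D$ be the distance between the geodesics of the two onia,
\begin{equation}
\cosh D=\frac{|x_1-x_2||y_1-y_2|+|x_1-y_2||y_1-x_2|}{|x_1-y_1||x_2-y_2|}.
\end{equation}
For sizes $r_1,r_2$ and large impact parameter $b$, one has $e^D\simeq4b^2/r_1r_2$. For any $D_1,D_2\ge0$ with $D_1+D_2=D$, a M\"obius map brings the onia to the form
\begin{equation}
d_1=(e^{-D_1},-e^{-D_1}),\qquad d_2=(e^{D_2+i\phi},-e^{D_2+i\phi}).
\label{normal}
\end{equation}

We assume that their Born amplitude is bounded, $|\ln|\lambda||\le L$. In the form (\ref{normal}), the squares of $q(x_1,x_2)=q(y_1,y_2)$ and $q(x_1,y_2)=q(y_1,x_2)$ have the ratio $|\lambda|$ and a sum of at least 1. All four distances are therefore at least $\kappa=(1+e^L)^{-1/2}$.

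\subsection{The result}

\noindent\textbf{Theorem.} \emph{Let $\as\le1$, $t_1,t_2\ge1$, $n\equiv\as^2\tau\ge1$ and $|t_1-t_2|\le2D/c$. Then}
\begin{equation}
\Big|\ln S(t_1,t_2)+\frac{z_+^2}{4c}\Big|\le C\tau,\qquad
z=c\tau-\frac3{\gamma_c}\ln\tau+\ln(\as^2\tau)-2D,
\label{main}
\end{equation}
\emph{where $C$ depends only on $L$. If one onium is not evolved, then for $\tau\ge1$}
\begin{equation}
\Big|\ln S(\tau,0)+\frac{(z_{\rm BK})_+^2}{2c}\Big|\le C\tau,\qquad
z_{\rm BK}=c\tau-\frac3{2\gamma_c}\ln\tau-2D,
\label{mainBK}
\end{equation}
\emph{where $C$ depends only on $L$ and $\as$.}

\medskip
The condition on $t_1-t_2$ always holds in the centre-of-mass frame, and eq.~(\ref{intro}) follows by expanding $z^2$. The function $S(\tau,0)$ solves the BK equation with the initial condition $e^{-f}$. Eq.~(\ref{mainBK}) is thus the Levin--Tuchin law with the known saturation scale \cite{front}, now with a controlled error at all impact parameters.

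\section{Growth of a single cascade}
\label{s:growth}

We define
\begin{equation}
v=\frac c2,\qquad\beta=\frac3{4\gamma_c},\qquad m(s)=vs-\beta\ln(1+s).
\end{equation}
Note that $m(0)=0$ and $1\le m'\le v$.

\subsection{The largest dipole}

Let $M_s$ be the largest size at time $s$, for an initial size 1. We show that for all $s\ge0$ and $\Lambda>0$,
\begin{equation}
P\big(M_s>\Lambda e^{m(s)}\big)\le C\Lambda^{-6/5},\qquad
P\big(M_s\ge\delta e^{m(s)}\big)\ge\delta.
\label{max}
\end{equation}

We use Theorem 1.1 and section 3.1 of Ref.~\cite{Aidekon}. Take a supercritical non-lattice branching random walk which never dies out, with positions $V$ and possibly infinitely many children. For the first generation put $Z=\sum e^{-V}$ and $\tilde Z=\sum V_+e^{-V}$. Suppose that $\av Z=1$ and $\av{\sum Ve^{-V}}=0$, and that $\sum V^2e^{-V}$, $Z(\ln Z)_+^2$ and $\tilde Z(\ln\tilde Z)_+$ have finite means. Then, in generation $k$, the quantity $\min V-\frac32\ln k$ converges in law to a finite random variable. Moreover, for all $k\ge1$ and $a\ge0$ it lies below $-a$ with probability at most $C(1+a)e^{-a}$.

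We apply this at integer times $k$ to $V_i=\chi(\gamma_c)k-2\gamma_c\ln r_i$. The first three moment conditions follow from (ii) and its derivatives at $\gamma_c$. For the last two, consider the pure jump martingale $e^{-\chi(\gamma)t}\sum r_i^{2\gamma}$, and take $1<\mu\le2$ with $\mu\gamma<1$. By the Burkholder--Davis--Gundy inequality, its $\mu$-th moment at $t=1$ is at most
\[
C+C\int_0^1dt\,e^{[\chi(\mu\gamma)-\mu\chi(\gamma)]t}\int d\nu\,\big||u|^{2\gamma}+|1-u|^{2\gamma}-1\big|^\mu<\infty.
\]
Taking $\gamma=\gamma_c$ controls $Z$, and taking $\gamma$ slightly smaller controls $\tilde Z$.

As $2\gamma_c>6/5$, eq.~(\ref{max}) follows at integer times. It extends to all times by keeping the line of the largest dipole quiet over the fractional interval.

\subsection{The extension of the cascade}

Again take an initial size 1. Let $X_s\ge1$ be the smallest number such that, at time $s$, all ends lie within $X_se^{m(s)}$ of both initial ends and $\sum r_i^2\le X_s^2e^{2m(s)}$. Then
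\begin{equation}
P(X_s>\Lambda)\le C\Lambda^{-6/5}.
\label{spread}
\end{equation}

Consider first the sum. By (iv), applied to the region $|u|\ge2+2R/r$, a dipole of size $r$ has a descendant larger than $R$ one unit of time later with probability at least $\delta\min(1,r^2/R^2)$. Different dipoles evolve independently, so
\[
P\Big(\sum r_i^2\ge R^2\Big)\le C\,P(M_{s+1}>R),
\]
and eq.~(\ref{max}) applies.

For the positions, start from $(0,1)$ and let $R\ge2$. Suppose that some end has modulus above $2R$. Then almost every circle $|w|=R'$ with $R\le R'\le2R$ separates the two ends of some dipole. This follows from (iii), with $H(w)$ the measure of the non-separating radii in $[R,2R]$ which are below $|w|$. It is therefore enough to bound the probability that one given circle is separating.

Dipoles larger than $R'$ are covered by eq.~(\ref{max}). A separated dipole with size in $(2^{-k-1}R',2^{-k}R']$ has both ends within $2^{1-k}R'$ of one of $C2^k$ fixed points $w_0$ on the circle. After the map $w\to1/(w-w_0)$ its size is at least $2^k/(8R')$, while the initial size is at most $2/R'^2$. By (i) and eq.~(\ref{max}), the total probability is at most
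\[
C\sum_{k\ge0}2^k\big(2^kR'e^{-m(s)}\big)^{-6/5}\le C\big(Re^{-m(s)}\big)^{-6/5}.
\]
This proves eq.~(\ref{spread}).

\subsection{Growth of the chordal size}

Start from a dipole of chordal size $q$. For every $s\ge0$,
\begin{equation}
P\Big(\max_iq_i\ge\delta\min\big(1,qe^{m(s)}\big)\Big)\ge\delta.
\label{reach}
\end{equation}

Rotate the sphere so that the dipole is $(r/2,-r/2)$ with $q\le r\le2q$. Suppose first that $qe^{m(s)}\le1$. By eqs.~(\ref{max}) and (\ref{spread}), with probability at least $\delta$ some size exceeds $\delta re^{m(s)}$ while all ends stay in a fixed disc. In that disc chordal and ordinary sizes are comparable, which gives eq.~(\ref{reach}).

Now let $qe^{m(s)}>1$. For $s\le1$ it suffices to keep the line quiet. For $s>1$ we use (iv) to demand one emission, in the first unit of time, with $|u|$ between $\frac12\eta e^{-m(s)}/q$ and $\eta e^{-m(s)}/q$. At time 1 there is then a dipole with chordal size between $\delta e^{-m(s)}$ and $e^{-m(s)}$. The first case applies to this dipole for the remaining time $s-1$.

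\section{Suppressed evolution}
\label{s:supp}

From now on $s$ denotes the time \emph{remaining} until the collision. The cost of suppressing a cascade will be
\begin{equation}
I_t(a)=2\int_0^tds\,\big(m(s)-a\big)_+.
\end{equation}
Without the logarithm in $m$, this is the area of the forbidden triangle of Ref.~\cite{IM}. It decreases with $a$, and a shift of $a$ by $O(1)$ changes it by $O(t)$. For $0\le T\le t\le\tau$,
\begin{equation}
2T\big[vt-\beta\ln(1+\tau)-a\big]-vT^2\ \le\ I_t(a)\ \le\ \frac{(vt-\beta\ln\tau-a)_+^2}{v}+2\beta\tau.
\label{Ibounds}
\end{equation}
For the left inequality, integrate only over $t-T\le s\le t$ and use $m(s)\ge vs-\beta\ln(1+\tau)$. For the right one, use $m(s)\le vs-\beta\ln\tau+\beta\ln(\tau/s)$.

\subsection{A bound for all configurations}

Let $\theta\ge1$ and $0<\delta_0\le1$. For a cascade starting from the chordal size $q$ we show that
\begin{equation}
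F_t(q)\equiv\av{e^{-\delta_0\sum_i\min(1,\theta q_i^2)}}
\le\theta\,\exp\Big[-I_t\big(-\tfrac12\ln(\theta q^2)\big)+C(1+t)\Big],
\label{F}
\end{equation}
with $C$ depending only on $\delta_0$. By (i), the same holds for any $q_p$. Nothing is assumed about the survival of the parent dipole.

\paragraph{A trial function.}
Put $\epsilon(s)=K\theta^{-1/2}e^{-m(s)}$, where $K\ge1$ is chosen below. By eq.~(\ref{reach}) there is a $\delta<1$, depending only on $\delta_0$, such that
\begin{equation}
F_s(q)\le1-\delta\qquad\text{for }q\ge\epsilon(s)/K.
\label{apriori}
\end{equation}
We keep this $\delta$ fixed in this subsection and define
\[
G_s(q)=2\int_0^sds'\,\zeta(s')\Big(\ln\frac q{\epsilon(s')}\Big)_+,\qquad
\zeta(s')=\begin{cases}\delta,&s'\le1,\\1,&s'>1.\end{cases}
\]
As a function of $\rho=\ln(q/\epsilon(s))$, $G_s$ vanishes for $\rho\le0$. It satisfies $0\le G_s''\le2$, because $m'\ge1$. With $g=G_s'(\rho)$ we have
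\begin{equation}
G_s\ge g^2/4,\qquad\text{and}\qquad G_s\ge2\delta(\rho-v)_+\quad\text{if }s\ge1.
\label{G}
\end{equation}
The second bound comes from the range $s-1\le s'\le s$. Finally, let $\omega_s(q)=\min(e^{-G_s(q)},1-\delta)$ for $q\ge\epsilon(s)/K$, and $\omega_s(q)=1$ for smaller $q$.

\paragraph{Reduction to one splitting.}
We follow a subset of the dipoles, beginning with the initial one. Each followed dipole carries the weight $e^{-G_s(q)}$. When it splits into chordal sizes $q_<\le q_>$, we go on following the larger daughter. We follow the smaller one only if $e^{-G_s(q_<)}<1-\delta$, and otherwise set it aside with the fixed weight $\omega_s(q_<)$. A followed dipole is set aside with weight 1 as soon as $q\le\epsilon(s)$.

Each followed dipole produces new followed ones at a bounded rate, so their number stays finite. Let $\Pi$ be the product of all weights. By eq.~(\ref{apriori}), a dipole which is set aside has a weight of at least its own $F_s$. Since also $G_0=0$, the branching property gives $F_t(q)\le\av{\Pi_{\rm final}}$.

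Hence $F_t\le e^{-G_t}$ provided that $\Pi$ is a supermartingale. This is the case if, for all $\rho>0$,
\begin{equation}
\partial_sG_s(q)=2\zeta(s)\rho\ \le\ \int d\Gamma\,\big[1-\omega_s(q_<)\,e^{\Delta}\big],\qquad
\Delta=G_s(q)-G_s(q_>).
\label{drift}
\end{equation}

\paragraph{Verification.}
On the sphere, eq.~(\ref{kernel}) keeps its form with chordal distances, and a cap of chordal radius $q'$ has the area $\pi q'^2$. Put $\xi=q_</q$. For $\xi\le\frac12$, the triangle inequality shows that the rate lies between $2(1-2\xi)\,d\xi/\xi$ and $8\,d\xi/\xi$. The total rate for $\xi>\frac12$ is at most $2\int_{1/2}^\infty d\xi/\xi^3=4$.

Write the integrand of eq.~(\ref{drift}) as $(1-\omega_s)-\omega_s(e^\Delta-1)$. In terms of $\rho_<=\rho+\ln\xi$, the first part gives
\begin{equation}
\int d\Gamma\,(1-\omega_s)\ge2\int_{-\ln K}^{\rho}d\rho_<\,(1-\omega_s)-2-2\ln2
\ge2\delta\ln K+2\zeta(s)\rho-C.
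\label{first}
\end{equation}
Here we used $1-\omega_s\ge\delta$ on the whole range. For $s>1$ we also used $\int_0^\infty\omega_s\,d\rho_<\le v+1/(2\delta)$, which follows from eq.~(\ref{G}).

For the second part, convexity and $q_>\ge q\max(1-\xi,\frac12)$ give $\Delta\le g\min(2\xi,1)$. In the region $\xi\le1/(2+g)$ we then have $e^\Delta-1\le7g\xi$, and the integral is at most 56. In the remaining region, convexity and eq.~(\ref{G}) give $G_s(q_<)\ge g^2/4-g\ln(2+g)$. Its contribution is thus at most
\[
\big[8\ln(2+g)+4\big]\exp\big[g+g\ln(2+g)-g^2/4\big],
\]
which is bounded for $g\ge0$.

None of these constants depends on $K$. By eq.~(\ref{first}), a large enough $K$ therefore ensures eq.~(\ref{drift}). Finally, with $a=-\frac12\ln(\theta q^2)\ge-\frac12\ln\theta$, we have
\[
G_t(q)\ge I_t(a)-2t\ln K-2v-\ln\theta,
\]
where the last two terms account for $s'\le1$. This proves eq.~(\ref{F}).

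\subsection{Confined configurations}

Start from an ordinary size $r_0$, and let $\sigma>0$ and $t\ge1$. We call the cascade \emph{$\sigma$-confined} if every final end lies within $\sigma$ of one of the initial ends and $\sum r_i^2\le C(r_0^2+t\sigma^2)$. Then
\begin{equation}
P(\text{$\sigma$-confined})\ge\exp\big[-I_t\big(\ln(\sigma/r_0)\big)-Ct\big].
\label{conf}
\end{equation}

To prove this, take a small constant $\eta$, and put $a=\ln(\eta\sigma/r_0)$ and $\bar u(s)=\eta e^{a-m(s)}$. Let $s_0$ be the point of $[0,t]$ where $m$ is closest to $a$, so that $\bar u\le\eta$ for $s_0<s\le t$.

Mark each emission of the initial line with the variable $X_s$ of the rescaled cascade that it starts. The marked emissions again form a Poisson process. We forbid those with $s>s_0$ and $|u|X_s>\bar u(s)$. By eq.~(\ref{spread}) $\av{\ln X_s}\le C$, so their mean number is at most
\[
\int_{s_0}^tds\,\Big[2\av{\ln\frac{X_s}{\bar u(s)}}+C\Big]\le I_t(a)+Ct.
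\]
The probability that there is none is thus at least $e^{-I_t(a)-Ct}$.

The allowed emissions with $s>s_0$ are independent of the forbidden ones, and satisfy
\[
\av{\sum|u|}\le C\int_{s_0}^t\bar u\,ds\le C\eta\min(1,e^a),\qquad
\av{\sum\frac{|u|^2X_s^2}{\bar u(s)^2}}\le Ct,
\]
with $C$ independent of $\eta$. With probability at least $\frac12$, both sums are below four times these bounds. For small $\eta$ the initial line then stays smaller than $2r_0$, and its ends move by at most $C\eta^2\sigma$. For each emitted cascade, both the extension and $(\sum r_i^2)^{1/2}$ are at most
\[
2r_0|u|X_se^{m(s)}=2\eta^2\sigma\,\frac{|u|X_s}{\bar u(s)}\le2\eta^2\sigma.
\]
Together these cascades contribute at most $Ct\sigma^2$ to $\sum r_i^2$.

If $s_0>0$, we let the initial line evolve freely for the remaining time $s_0$. Since then $m(s_0)\le a$, its cascade has an extension and a $(\sum r_i^2)^{1/2}$ of at most $2\eta\sigma X_{s_0}$. For small $\eta$ this is below $\sigma/2$ with probability at least $\frac12$. This proves eq.~(\ref{conf}).

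\section{Onium--onium scattering}
\label{s:scat}

\subsection{Interaction with a fixed target}

The amplitude $f$ vanishes for certain orientations, so it has no pointwise lower bound in terms of sizes. One unit of evolution removes this difficulty.

Fix a target configuration $\{d_j'\}$ and put $A_p=\sum_jq_p(d_j')^2$. Let a dipole $d$ evolve for a unit of time. Then, for every $p$,
\begin{equation}
\av{e^{-\sum f_{ij}}}\le1-\delta\min\big(1,\as^2\,q_p(d)^2A_p\big).
\label{probe}
\end{equation}
We may assume that $d$ shares no end with the target, as this holds almost surely below.

Fix $j$ and map $d_j'$ to $(0,\infty)$, so that $\lambda=x/y$. Say $|x|\ge|y|$, and put $r=|x-y|\le2|x|$. By eq.~(\ref{cross}), $r/|x|\ge q_p(d)q_p(d_j')$. By (iv), with probability at least $\delta$ there is a final dipole whose ends lie within $r/4$ of $x$ and of $x+2rx/|x|$. For this dipole
\[
\big|\ln|\lambda|\big|\ge\ln\frac{|x|+7r/4}{|x|+r/4}\ge\ln\Big(1+\frac r{|x|}\Big)\ge(\ln2)\,q_p(d)\,q_p(d_j').
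\]

Let $A'$ be the part of $A_p$ coming from those $j$ for which this event occurs. Then $A'\le A_p$ and $\av{A'}\ge\delta A_p$. It follows that $A'\ge\delta A_p/2$ with probability at least $\delta/2$, whatever the correlations between different $j$. Since $\sum f_{ij}\ge\frac12(\ln2)^2\as^2q_p(d)^2A'$, eq.~(\ref{probe}) follows.

\subsection{The upper bound}

Let $o$ be the point on the geodesic of $d_2$ which is closest to that of $d_1$. We classify the final configurations of onium 2 by the events $B_a$, which decrease with $a$:
\[
B_a:\quad\begin{cases}A_o\ge\tau e^{2a},&a\le0,\\
A_p\ge\tau\ \text{ whenever }\dist(p,o)\le a,&a>0.\end{cases}
\]
Let $a_0=-\frac12\ln n\le0$, and consider $a_0\le a\le m(t_2)+1$.

\paragraph{A weak target is improbable.}
We claim that
\begin{equation}
P(B_a\text{ fails})\le e^{-I_{t_2}(a)+C\tau}.
\label{weak}
\end{equation}
For $a\le0$, Markov's inequality bounds the probability by $e^\tau\av{\exp(-e^{-2a}A_o)}$. We then apply eq.~(\ref{F}) with $\theta=e^{-2a}$ and $q=\delta_0=1$.

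For $a>0$, choose $Ce^{2a}\le e^{C\tau}$ points in the ball such that every point of the ball is within distance 1 of one of them. If $B_a$ fails, then $A_p<e^2\tau$ at one of these points. At each of them we apply Markov's inequality and eq.~(\ref{F}), with $\theta=\delta_0=1$ and $q_p(d_2)\ge e^{-a}$. The sum over the points gives eq.~(\ref{weak}).

\paragraph{A strong target suppresses the projectile.}
Suppose that $B_a$ holds, and put $\theta=ne^{2a}\ge1$. For every dipole $d$ there is then a point $p$ with
\[
\as^2\,q_p(d)^2A_p\ge\tfrac14\min\big(1,\theta q_o(d)^2\big).
\]
For $a\le0$, take $p=o$. For $a>0$, take the point of the ball closest to the geodesic of $d$, for which $q_p(d)\ge\min(1,e^aq_o(d)/2)$.

We use eq.~(\ref{probe}) for the last unit of time of onium 1, and eq.~(\ref{F}) for the preceding time $t_1-1$. Since $q_o(d_1)\ge e^{-D}$ and $\ln\theta\le C\tau$, the average over onium 1 satisfies
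\begin{equation}
\av{e^{-\sum f_{ij}}}_1\le\exp\big[-I_{t_1}\big(D-a-\tfrac12\ln n\big)+C\tau\big].
\label{strong}
\end{equation}
Replacing $I_{t_1-1}$ by $I_{t_1}$ has cost only another $C\tau$.

\paragraph{The sum over configurations.}
Let $a$ increase in unit steps from $a_0$ until it first exceeds $m(t_2)$. This splits $B_{a_0}$ into $O(\tau)$ events $B_a\setminus B_{a+1}$ and one last event $B_a$, for which $I_{t_2}(a)=0$. By eqs.~(\ref{weak}) and (\ref{strong}), each contributes to $S$ at most
\begin{equation}
\exp\big[-I_{t_1}(a')-I_{t_2}(a)+C\tau\big]\qquad\text{with}\quad a+a'\le D-\tfrac12\ln n.
\label{terms}
\end{equation}
The same holds with the two onia interchanged.

In the only remaining case, both $B_{a_0}$ and its counterpart for onium 1 fail. These events are independent, so eq.~(\ref{weak}) again gives a term of the form (\ref{terms}), now with $a=a'=a_0$.

Finally we use the left side of eq.~(\ref{Ibounds}), with the same $T=z_+/(2c)$ for both onia. This is allowed, because $z\le c\tau-2D\le2c\min(t_1,t_2)$. The bound then depends only on $a+a'$, and we find
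\[
I_{t_1}(a')+I_{t_2}(a)\ge Tz-cT^2-C=\frac{z_+^2}{4c}-C.
\]
Hence $\ln S\le-z_+^2/(4c)+C\tau$.

\subsection{The lower bound}

Here the constants may depend on $L$. Take the form (\ref{normal}) with
\[
D_{1,2}=\tfrac12\big[D\pm v(t_1-t_2)\big]\ge0,
\]
and describe onium 2 in the coordinate $1/w$. The initial sizes are then $2e^{-D_1}$ and $2e^{-D_2}$. We demand that both cascades be $\sigma$-confined, with $\sigma=\kappa n^{-1/4}/4$.

All chordal distances between ends of different cascades are now at least $\kappa/2$. Since $|\ln|\lambda||\le\max(|\lambda-1|,|\lambda^{-1}-1|)$, eq.~(\ref{cross}) gives
\begin{equation}
\sum_{ij}f_{ij}\le C\as^2\sum_iq(d_i)^2\sum_jq(d_j')^2\le C\as^2\,(1+\tau\sigma^2)^2\le C\tau.
\label{pairs}
\end{equation}
For each onium, $\ln(\sigma/r_0)=D_i-\frac14\ln n+O(1)$, and
\[
vt_i-\beta\ln\tau-D_i+\tfrac14\ln n=z/4.
\]
By eqs.~(\ref{conf}) and (\ref{Ibounds}), each cascade is confined with probability at least $\exp[-z_+^2/(8c)-C\tau]$. Hence $\ln S\ge-z_+^2/(4c)-C\tau$, and eq.~(\ref{main}) is proved.

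\subsection{The BK limit}

For $t_2=0$ the target is a single dipole, and $A_o=1$. We use eq.~(\ref{probe}), followed by eq.~(\ref{F}) with $\theta=1$ and $\delta_0=\delta\as^2$. This gives $S\le e^{-I_\tau(D)+C\tau}$.

Conversely, take $D_1=D$ and $D_2=0$, and confine onium 1 with $\sigma=\kappa/4$. Then $\sum f_{ij}\le C\tau$, and eq.~(\ref{conf}) gives $S\ge e^{-I_\tau(D)-C\tau}$. Eq.~(\ref{Ibounds}) with $T=(z_{\rm BK})_+/c$ now yields eq.~(\ref{mainBK}). This completes the proof of the theorem.

\subsection{Comparison with earlier estimates}

At order $\tau^2$ the theorem confirms the relation $S\sim\sqrt{S_{\rm BK}}$ of Refs.~\cite{MS,IM,Levin}, and excludes any other exponent for the model (\ref{S}). At the next order the relation fails. For fixed $D$ and $\as$,
\begin{equation}
\ln\frac{S(\tau/2,\tau/2)}{\sqrt{S(\tau,0)}}=\Big(\frac3{4\gamma_c}-\frac12\Big)\tau\ln\tau+O(\tau),\qquad
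\frac3{4\gamma_c}-\frac12\simeq0.70.
\end{equation}

The two logarithms in $z$ have different origins. The term $-(3/\gamma_c)\ln\tau$ is the usual delay of the saturation front, counted once for each onium.

The term $\ln(\as^2\tau)$ can be read off from eq.~(\ref{pairs}). A suppressed onium still emits of order $\tau$ cascades which end up close to the allowed size $\sigma$, so there are of order $\tau^2$ interacting pairs. Take $D=O(1)$. With $\sigma$ comparable to the onium size, as in Ref.~\cite{IM}, these pairs would cost $\as^2\tau^2$ in the exponent. It is cheaper to suppress both onia further, down to $\sigma\sim(\as^2\tau)^{-1/4}$.

The closest earlier result at this order is the sum of large pomeron loops. In eq.~(10) of Ref.~\cite{CG} the Gaussian is multiplied by $1/\Gamma(z/2\bar\gamma c)$, where $\bar\gamma$ is the critical anomalous dimension of the kernel used. With $\bar\gamma=\gamma_c$ this factor contributes $-\tau\ln\tau/(2\gamma_c)$ to $\ln S$. The corresponding term in eq.~(\ref{intro}) is $-\frac12\tau\ln\tau$. The confined cascades lie outside each other, so they interact with the colour transparency power $r^2$ rather than the scaling power $r^{2\gamma_c}$.

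\section{Outlook}
\label{s:out}

For the dipole model with the full leading-order kernel we have shown the following:
\begin{itemize}
\item No class of configurations improves on the Iancu--Mueller exponent $c\tau^2/4$ in the centre-of-mass frame.
\item The next term in $\ln S$ is $(\frac3{2\gamma_c}-\frac12)\tau\ln\tau\simeq1.89\,\tau\ln\tau$.
\item Up to $O(\tau)$, the sizes and the impact parameter enter only through the conformal distance $D$. No ansatz for the profile is needed.
\item To the same accuracy, $\ln S$ is independent of the frame for $|t_1-t_2|\le2D/c$.
\end{itemize}

Several questions remain open. The error $O(\tau)$ hides the edge of the black disc, $z\lesssim\sqrt\tau$. Eq.~(\ref{main}) does not cover $\as^2\tau<1$, nor the frames between the above window and the rest frame of one onium.

The theorem concerns eq.~(\ref{S}), which has a fixed coupling and no saturation inside each wave function. It therefore does not test the calculation of Ref.~\cite{Levin26}, which starts from a different Hamiltonian. Its range $Y\gtrsim\as^{-3}$ overlaps the range $Y\lesssim\as^{-4}$ in which that paper argues that large loops suffice. Whether the $\tau\ln\tau$ term survives saturation within the cascades, and energy--momentum conservation, remains to be studied.

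\end{document}
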